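\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Existence and Nonexistence of Heteroclinic Sets\\ for the Lomel\'{\i} Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intersection of the two dimensional unstable and stable manifolds of the fixed points of the volume preserving Lomel\'{\i} map. Capi\'nski and Mireles James proved, with computer assistance, that it contains a loop at one parameter value and two $3$-fold arcs at another. We prove without a computer that it contains a loop or an $m$-fold arc along the whole supercritical saddle-center-Neimark--Sacker bifurcation, outside a tongue at the $1{:}3$ resonance. We show that transverse $m$-fold arcs occur on open sets of parameters for every $m\ge3$. For a positive definite quadratic part, we also find transverse heteroclinic curves far out along every ray in the parameter range where both manifolds are two dimensional, and transverse loops in an explicit family. One might expect the manifolds to intersect throughout this range. We show that this is false: inside the $1{:}3$ tongue there is an open set of maps whose two saddle-foci have disjoint two dimensional manifolds.
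\end{abstract}

\section{Introduction}

In three dimensions, a two dimensional unstable manifold and a two dimensional stable manifold typically meet along curves, if they meet at all. These curves consist of heteroclinic orbits, and their shape determines how orbits enter and leave the region between the manifolds. The basic volume preserving model is the \emph{Lomel\'{\i} map}
\begin{equation}\label{eq:map}
f(x,y,z)=\big(z+\alpha+\tau x+Q(x,y),\,x,\,y\big),\qquad Q(x,y)=ax^2+bxy+cy^2,
\end{equation}
with $a+b+c=1$. It is the generic normal form of a quadratic volume preserving diffeomorphism of $\mathbb{R}^3$ with quadratic inverse \cite{LM98}. For $\alpha<\tau^2/4$ it has two fixed points $p_1,p_2$, whose manifolds $W^u(p_1)$ and $W^s(p_2)$ may enclose a \emph{vortex bubble}.

Capi\'nski and Mireles James \cite{CMJ} gave a computer assisted proof that these manifolds intersect transversally along a closed loop when $(a,b,c,\alpha,\tau)=(0.5,-0.5,1,-0.08999,0.8)$. For $(0.44,0.21,0.35,-0.25,-0.3)$ they established two transverse $3$-fold arcs, which generate six paths from $p_1$ to $p_2$.

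In the present work we ask for which parameters the manifolds intersect, and which types of curves occur. We use the parameters
\begin{equation}\label{eq:param}
t=\tfrac12\tau(b+2c),\qquad \delta=\sqrt{\tau^2/4-\alpha}.
\end{equation}
The fixed points are born at the \emph{fold} $\delta=0$. They are hyperbolic with $\dim W^u(p_1)=\dim W^s(p_2)=2$ exactly in the \emph{bubble range} $t+1>|a-c|\delta$. For $-1<t<3$ and small $\delta$ they are saddle-foci with rotation angle close to $\omega$, where $t=1+2\cos\omega$. Suppose for the moment that $Q$ is positive definite, as it is in both examples of \cite{CMJ}. We prove the following.
\begin{enumerate}
\item If $0<\delta\le\eta_0|t|(3-t)^{3/2}$, then the intersection contains a loop or an $m$-fold arc. The constant $\eta_0>0$ is uniform for $t$ in compact subsets of $(-1,3]$ (Theorem \ref{thm:fold}).
\item Consider any resonance $\omega=2\pi l/m$ with $m\ge4$, and exclude at most $m-2$ values of $b$ for each value of $a-c$. In a tongue at this resonance the primary intersection is transverse and consists of exactly $2m$ paths, generated by two $m$-fold arcs. The same holds with $m=3$ for an open set of $Q$ (Theorem \ref{thm:arcs}).
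\item Along every ray $t=\gamma\delta$ with $\gamma>|a-c|$, the intersection contains a transverse curve once $\delta$ is large. In an explicit family it contains a transverse loop (Theorem \ref{thm:far}).
\end{enumerate}

These results, and the computations in \cite{LM98,DM09,CMJ}, suggest a simple statement: \emph{for positive definite $Q$, the manifolds intersect throughout the bubble range}, or at least whenever both fixed points are saddle-foci. We show that this is false, even for reversible maps.
\begin{enumerate}\setcounter{enumi}{3}
\item For an explicit open set of positive definite $Q$, we have $W^u(p_1)\cap W^s(p_2)=\emptyset$ whenever $\delta$ and $|t|/\delta$ are small (Theorem \ref{thm:empty}). An example is
\[
f(x,y,z)=\big(z+\alpha+\tfrac32x^2-2xy+\tfrac32y^2,\,x,\,y\big)
\]
for all small $\alpha<0$. So the factor $|t|$ in the first result is sharp up to a constant.
\end{enumerate}

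Apart from \cite{CMJ}, the closest earlier work is that of Dullin and Meiss \cite{DM09}. They computed the normal form at the fold away from strong resonances, found the condition under which it has an invariant sphere, and observed numerically that bounded orbits almost disappear at the $1{:}3$ resonance. Forcing intersections by conservation of volume is a classical idea \cite{MM,BV}, and away from $t=0$ and $t=3$ our first result gives a precise form to what that idea leads one to expect. Melnikov theory for perturbations of an exact heteroclinic sphere, including the topology of the primary intersection, is developed in \cite{LM00,LR}. For exponentially small splitting near the fold we refer to \cite{BCS} for flows and to \cite{MMSV,MV} for maps. The large $\delta$ limit is the anti-integrable limit studied by Hampton and Meiss \cite{HM22,HM23}. To our knowledge, the range in the first result and the other three results are new.

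Our theorems do not describe the whole bubble range. We do not compute their constants, so they do not replace the proofs in \cite{CMJ} at the two parameter values above, where $\delta\approx1/2$.

The paper is organized as follows. Section \ref{sec:prelim} fixes definitions and coordinates. Section \ref{sec:int} contains the volume argument and the first result. In Section \ref{sec:arcs} we treat the resonances, and in Section \ref{sec:far} the limit of large $\delta$. Section \ref{sec:empty} contains the counterexample. A normal form lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write points of $\mathbb{C}\times\mathbb{R}$ as $\xi=(w,z)$, and put $I=|w|^2$, $\theta=\arg w$ and $R_\vartheta(w,z)=(e^{i\vartheta}w,z)$. A vector field is \emph{axisymmetric} if it commutes with every $R_\vartheta$. The time $s$ map of a vector field $X$ is $\phi_X^s$. Error terms for analytic maps are measured in the supremum norm on a fixed complex neighborhood of the compact set under discussion, so they also control derivatives. All constants are locally uniform in $Q$.

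\subsection{Stable/unstable manifolds of fixed points}\label{sec:stab}
We use the stable manifold theorem with parameters; see for example \cite{CFL}. The stable and unstable manifolds of a hyperbolic fixed point of an analytic diffeomorphism are analytic, and their compact pieces depend smoothly on the map. In particular, for maps close to a given compact family, a change of size $\epsilon$ in the map moves such a piece by $O(\epsilon)$ in the $C^1$ topology.

\subsection{Heteroclinic loops and arcs}\label{sec:loops}
The following terminology is that of \cite{CMJ}, except that we do not build transversality into it.

\begin{definition}
A \emph{loop} is a simple closed curve in $W^u(p_1)\cap W^s(p_2)$. An \emph{$m$-fold arc} is an arc $\Sigma$ in this intersection, from a point $\xi$ to $f^m(\xi)$, such that $\bigcup_{i\in\mathbb{Z}}f^{im}(\Sigma)$ is an embedded line whose images under $f^j$, $0\le j<m$, are disjoint. These $m$ lines are the \emph{paths} from $p_1$ to $p_2$ generated by $\Sigma$. A loop or arc is \emph{transverse} if the manifolds are transverse at each of its points.
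\end{definition}

In our setting $f$ preserves the orientation of $W^u(p_1)$, so the orbit space
\[
\mathcal{T}=(W^u(p_1)\setminus\{p_1\})/f
\]
is a torus. A closed curve in $\mathcal{T}$ lifts to a path from some $\xi$ to $f^m(\xi)$, and we call $|m|$ its \emph{order}. A simple closed curve of heteroclinic orbits lifts to a loop if its order is zero, and to an $m$-fold arc if its order is $m\ge1$.

\subsection{Vortex bubbles and the Lomel\'{\i} map}\label{sec:coords}
After the substitution $x\mapsto-\tau/2+\delta x$ in each coordinate, orbits of \eqref{eq:map} become solutions of
\begin{equation}\label{eq:rec}
x_{n+1}-x_{n-2}=t(x_n-x_{n-1})+\delta\big(Q(x_n,x_{n-1})-1\big).
\end{equation}
We state our results for \eqref{eq:rec}. If $b+2c\neq0$, then every pair $(t,\delta)$ with $\delta>0$ comes from exactly one pair $(\tau,\alpha)$. Put $\beta=a-c$ and $\kappa=(1-2b)/4$. Then
\begin{equation}\label{eq:Q}
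Q(x,y)=\sigma^2+\beta\sigma d+\kappa d^2,\qquad \sigma=\tfrac12(x+y),\quad d=x-y,
\end{equation}
and $Q$ is positive definite if and only if $\beta^2<4\kappa$.

The fixed points $p_1$ and $p_2$ are the constant solutions $-1$ and $1$. The characteristic polynomial at $\pm1$ is
\[
P_\pm(\lambda)=\lambda^3-t_\pm\lambda^2-s_\pm\lambda-1,\qquad t_\pm=t\pm\delta(1+\beta),\quad s_\pm=-t\pm\delta(1-\beta).
\]
Since $P_\pm(1)=\mp2\delta$, there are roots $\lambda_+>1$ and $\lambda_-\in(0,1)$. The other two roots lie on the opposite side of the unit circle exactly when $P_\pm(-1)=-2(1+t\pm\beta\delta)$ is negative. This gives the bubble range.

Now let $t=1+2\cos\omega$ with $0<\omega<\pi$, and put
\[
\zeta=e^{i\omega},\qquad h=\frac{\delta}{3-t},\qquad \mu=2(a+c)+b(t-1).
\]
We assume $\mu>0$. This is the supercriticality condition of \cite{DM09}, and it holds for all $\omega$ if $Q$ is positive definite. Define coordinates $(w,z)$ for the state at time $n$ by
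\[
x_{n-j}=z+\frac{2}{\sqrt\mu}\re\big(w\,e^{i\omega(1/2-j)}\big),\qquad j=0,1,2 .
\]
From now on $z$ has this meaning. We have $(3-t)z=x_n+(1-t)x_{n-1}+x_{n-2}$, and the fixed points are $(0,\mp1)$. By \eqref{eq:Q}, the function $q=Q(x_n,x_{n-1})-1$ equals
\[
q=z^2+|w|^2-1+2\re(q_1zw+q_2w^2),
\]
where
\[
q_1=\frac{2}{\sqrt\mu}\Big(\cos\frac\omega2+i\beta\sin\frac\omega2\Big),\qquad
q_2=\frac1\mu\Big(\cos^2\frac\omega2-4\kappa\sin^2\frac\omega2+i\beta\sin\omega\Big).
\]
One step of \eqref{eq:rec} adds $\delta q$ to $x_{n-2}$ and then applies the linear recurrence, which is $R_\omega$. So the map becomes
\begin{equation}\label{eq:F}
F=R_\omega\circ(\id+hY),\qquad Y:\quad \dot w=-\frac{\sqrt\mu}{2\cos(\omega/2)}\,q,\quad \dot z=q .
\end{equation}

The field $Y$ is divergence free. It splits into divergence free harmonics, $Y=\sum_{|n|\le3}Y_n$ with $R_\vartheta^{-1}Y_nR_\vartheta=e^{in\vartheta}Y_n$. The axisymmetric part is
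\begin{equation}\label{eq:Y0}
Y_0:\quad \dot w=(-1+iA)zw,\quad \dot z=z^2+|w|^2-1,\qquad A=-\beta\tan(\omega/2).
\end{equation}
The field $Y_3+Y_{-3}$ has the form $\dot w=C\bar w^2$, $\dot z=0$. At $\omega=2\pi/3$, that is at $t=0$,
\begin{equation}\label{eq:C3}
A=-\sqrt3\,\beta,\qquad C=\frac{1-3b+i\sqrt3\,\beta}{2\sqrt{2-3b}} .
\end{equation}

Along $Y_0$ the function $E=z^2+I/2-1$ satisfies $\dot E=2zE$, and $H=IE$ is constant. The ellipsoid $S=\{E=0\}$ is invariant, and $\dot z=1-z^2$ on it. Its poles are hyperbolic equilibria, and $S$ is the union of their two dimensional manifolds.

\begin{definition}
Let $D^u$ be the component of $W^u(p_1)\cap\{z\le\frac12\}$ containing $p_1$, and let $D^s$ be the component of $W^s(p_2)\cap\{z\ge-\frac12\}$ containing $p_2$. Components are taken in the topology of the manifolds. The \emph{primary heteroclinic set} is the union of the orbits of the points of $D^u\cap D^s$.
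\end{definition}

\section{Intersections of stable/unstable manifolds}\label{sec:int}

\subsection{General setup}\label{sec:setup}
Let $\mathcal{B}$ be the closed ball of radius $3$ about the origin. In this subsection we suppose that there is an analytic, volume preserving change of coordinates $T=\id+O(\eta)$ near $\mathcal{B}$ such that
\begin{equation}\label{eq:G}
G:=T^{-1}\circ F\circ T=R_\omega\circ\phi^h_{Y_0}+O(h\eta),\qquad 0<h\le2\eta,
\end{equation}
with $A$ in a bounded interval. We work in the new coordinates, and define $D^u,D^s$ there. Let $\chi^u$ and $\chi^s$ be the indicator functions of the bounded components of $\{z<\frac12\}\setminus D^u$ and $\{z>-\frac12\}\setminus D^s$.

\begin{lemma}\label{lem:discs}
If $\eta$ is small, then the following hold.
\begin{enumerate}
\item $D^u$ and $D^s$ are discs, $C^1$ close to $S\cap\{z\le\frac12\}$ and $S\cap\{z\ge-\frac12\}$. For $|z|\le\frac12$ they are analytic graphs $|w|=\psi^u(z,\theta)$ and $|w|=\psi^s(z,\theta)$.
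\item If $\xi\in\mathcal{B}$ and $z<\frac14$, then $\chi^u(G\xi)=\chi^u(\xi)$, and $G\xi\in D^u$ if and only if $\xi\in D^u$. The same holds for $\chi^s$ and $D^s$ if $z>-\frac14$.
\item Near $S\cap\{|z|\le\frac12\}$ we have $z\circ G-z\ge h/2$. Every orbit in $W^u(p_1)\setminus\{p_1\}$ meets $D^u\cap\{|z|<\frac14\}$ in a nonempty finite set of consecutive iterates.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\lceil1/h\rceil$. The rotations are isometries and commute with the flow of $Y_0$, so Gronwall's inequality gives $G^n=R_{n\omega}\circ\phi_{Y_0}^{nh}+O(\eta)$ near $S$. The maps $R_\vartheta\circ\phi^s_{Y_0}$ with $1\le s\le2$ form a compact family. All of them have the poles as hyperbolic fixed points, with two dimensional manifolds in $S$. Since $G$ and $G^n$ have the same invariant manifolds, the first claim follows from Section \ref{sec:stab}. The inequality in the third claim follows from \eqref{eq:G}, because $\dot z\ge\frac34$ on $S\cap\{|z|\le\frac12\}$.

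The sets $G^{-1}(D^u)$ and $G(D^u\cap\{z\le\frac38\})$ are connected, contain $p_1$, and lie in $W^u(p_1)\cap\{z\le\frac12\}$. Hence they lie in $D^u$. This gives the invariance of $D^u$ in the second claim. The disc $D^u$ cuts $\mathcal{B}\cap\{z<\frac14\}$ into two connected pieces, whose images therefore miss $D^u$. As $G$ is close to a rotation, it maps the inner piece inside $D^u$ and the outer piece outside. The argument for $D^s$ is symmetric.

An orbit in $W^u(p_1)\setminus\{p_1\}$ eventually leaves the compact disc $D^u$. It can do so only from $\{z>\frac38\}$, and it never returns. While it is in $D^u\cap\{z\ge-\frac12\}$ its height increases in small steps. This completes the third claim.
\end{proof}

Put $\Psi=\psi^u-\psi^s$. Its sign tells whether a point of $D^u$ is outside, on, or inside $D^s$. By Lemma \ref{lem:discs}, this sign is a well defined function on $\mathcal{T}$. Its zero set $Z\subset\mathcal{T}$ is the set of primary heteroclinic orbits. Indeed, a point of $D^u\cap D^s$ can be iterated within $D^u\cap D^s$ until $|z|<\frac18$. For the same reason, it does not matter whether the discs are cut off in the old or in the new coordinates.

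\begin{theorem}\label{thm:flux}
If $\eta$ is small, then $\Psi$ either vanishes identically or takes both signs. In both cases the primary heteroclinic set contains a loop or an $m$-fold arc for some $m\ge1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:discs} and conservation of volume,
\[
\int_{\mathcal{B}}\chi^u\,1_{\{z\circ G<0\}}=\int_{\mathcal{B}}(\chi^u\,1_{\{z<0\}})\circ G=\int_{\mathcal{B}}\chi^u\,1_{\{z<0\}} .
\]
So $\int_{\mathcal{B}}\chi^uK=0$, where $K=1_{\{z<0\}}-1_{\{z\circ G<0\}}$. The same argument with the upper half space gives $\int_{\mathcal{B}}\chi^sK=0$. Hence
\[
\int_{\mathcal{B}}(\chi^u-\chi^s)K=0 .
\]
The integrand is supported near the equator of $S$. There $K\ge0$, and $K=1$ for $-h/2<z<0$. If $\Psi$ does not take both signs, it follows that $\Psi=0$ for $-h/2<z<0$. Then $\Psi\equiv0$ by analyticity.

If $\Psi\equiv0$, then $Z=\mathcal{T}$. Otherwise $Z$ is a compact real analytic set of dimension at most one, and hence a finite graph \cite{Loj}. It separates $\mathcal{T}$, because $\Psi$ takes both signs. A forest cannot separate a connected surface. So in both cases $Z$ contains a simple closed curve, which we lift as in Section \ref{sec:loops}.
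\end{proof}

\subsection{Application to the Lomel\'{\i} map}

\begin{theorem}\label{thm:fold}
Let $J\subset(-1,3]$ be a compact interval on which $2(a+c)+b(t-1)>0$. There is $\eta_0>0$ such that, whenever
\[
t\in J,\qquad 0<\delta\le\eta_0\,|t|\,(3-t)^{3/2},
\]
the primary heteroclinic set contains a loop or an $m$-fold arc for some $m\ge1$.
\end{theorem}

\begin{proof}
The coefficients of $Y$ are bounded for $t\in J$. Moreover
\[
|\zeta-1|=\sqrt{3-t},\qquad|\zeta^2-1|=\sqrt{(3-t)(1+t)},\qquad|\zeta^3-1|=|t|\sqrt{3-t}.
\]
Let $\eta=h/|\zeta^3-1|$, so that $h/2\le\eta\le\eta_0$. Define the real, divergence free field
\[
U=\sum_{1\le|n|\le3}\frac{Y_n}{\zeta^n-1},
\]
and let $T=\phi_U^h$. Then $hU=O(\eta)$, so $T=\id+O(\eta)$.

We have $R_\omega^{-1}UR_\omega=U+Y-Y_0$, and $R_\omega^{-1}TR_\omega$ is the time $h$ map of this field. By variation of constants,
\[
R_\omega^{-1}TR_\omega=T+h(Y-Y_0)+O(h\eta).
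\]
Therefore $(\id+hY)\circ T$ and $R_\omega^{-1}TR_\omega\circ(\id+hY_0)$ both equal $T+hY+O(h\eta)$. This means that $T^{-1}FT=R_\omega\circ(\id+hY_0)+O(h\eta)$, which is \eqref{eq:G}. Theorem \ref{thm:flux} applies.
\end{proof}

\section{Heteroclinic arcs of every order}\label{sec:arcs}

Fix coprime integers $l,m$ with $0<l<m/2$. Put $\omega_0=2\pi l/m$ and $t_0=1+2\cos\omega_0$, and assume that $\mu>0$ at $t_0$. A tongue $|t-t_0|\le L\delta$ corresponds to
\[
\omega=\omega_0+h\Omega
\]
with $\Omega$ bounded. We treat $h$ and $\Omega$ as independent parameters. In this section $Y_0$ is evaluated at $\omega_0$.

\subsection{The resonant coefficient}
Let $\rho=e^{-i\omega_0}$ and $e_k=\dfrac{\rho^k+1}{2(\rho^k-1)}$. Define $b_1=1$ and
\begin{equation}\label{eq:bk}
(\rho^k+\rho^{-k}-\rho-\rho^{-1})\,b_k=\sum_{i+j=k}(\kappa+\beta e_i+e_ie_j)\,b_ib_j,\qquad2\le k\le m-2,
\end{equation}
where $i,j\ge1$. The factor on the left is nonzero for these $k$, and it vanishes for $k=m-1$. Let $c_{m,l}$ denote the right hand side of \eqref{eq:bk} for $k=m-1$. It is a polynomial in $\beta$ and $\kappa$.

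\begin{lemma}\label{lem:coef}
As a polynomial in $\kappa$, $c_{m,l}$ has degree $m-2$, and its leading coefficient is a nonzero constant. So for each value of $a-c$ it vanishes for at most $m-2$ values of $b$.
\end{lemma}

\begin{proof}
By induction, $b_k$ has degree at most $k-1$ in $\kappa$. Its coefficient $B_k$ of $\kappa^{k-1}$ satisfies $B_1=1$ and
\[
(\rho^k+\rho^{-k}-\rho-\rho^{-1})B_k=\sum_{i+j=k}B_iB_j .
\]
The coefficient of $\kappa^{m-2}$ in $c_{m,l}$ is $B=\sum_{i+j=m-1}B_iB_j$.

Suppose first that $l=1$. The factor on the left is then $2\cos(2\pi k/m)-2\cos(2\pi/m)$, which is negative for $2\le k\le m-2$. Hence $(-1)^{k-1}B_k>0$. All terms of $B$ have the same sign, so $B\ne0$. For any other $l$, the number $B$ is the image of this one under the automorphism of the cyclotomic field that sends $e^{-2\pi i/m}$ to $e^{-2\pi il/m}$. So it is again nonzero.
\end{proof}

\begin{remark}
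For example, $c_{4,1}=-\frac12\big(\kappa-\frac14+\frac{i\beta}2\big)\big(2\kappa+\frac{i\beta}2\big)$. The only positive definite $Q$ for which it vanishes is $(x^2+y^2)/2$.
\end{remark}

\begin{lemma}\label{lem:nf}
There is an analytic, volume preserving $T=\id+O(h)$ such that
\[
G:=T^{-1}\circ F\circ T=R_{\omega_0}\circ\phi^h_X+O(h^{m-1}),\qquad
X=X^{\rm sym}+h^{m-3}\big(C\bar w^{m-1}\partial_w+\bar Cw^{m-1}\partial_{\bar w}\big).
\]
Here $X^{\rm sym}=Y_0+\Omega\,\partial_\theta+O(h)$ is axisymmetric, divergence free, and polynomial in $\xi$ and $h$. The number $C$ depends continuously on $\Omega$, and $C\ne0$ if $c_{m,l}\ne0$. For $m=3$ it is given by \eqref{eq:C3}.
\end{lemma}

The proof is in the appendix.

\subsection{Heteroclinic arcs}

\begin{theorem}\label{thm:arcs}
Let $L>0$, and assume one of the following.
\begin{itemize}
\item $m\ge4$ and $c_{m,l}\ne0$.
\item $m=3$ and $(a,b,c)$ lies in a sufficiently small punctured neighborhood of $(\frac13,\frac13,\frac13)$, whose size depends on $L$.
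\end{itemize}
Then there is $\delta_0>0$ such that, for $0<\delta<\delta_0$ and $|t-t_0|\le L\delta$, the primary heteroclinic set consists of exactly $2m$ disjoint paths from $p_1$ to $p_2$. They are generated by two transverse $m$-fold arcs.
\end{theorem}

\begin{proof}
Write $X=X^{\rm sym}+\epsilon V$, where $\epsilon=|C|h^{m-3}$ and $V$ is the field $\dot w=e^{i\vartheta}\bar w^{m-1}$, $\dot z=0$, with $\vartheta=\arg C$. Under either assumption $\epsilon$ is small and positive. Thus \eqref{eq:G} holds with $\eta=h+\epsilon$.

We first compute the splitting function $\Psi_X$ of the flow of $X$, regarding $h$ and $\epsilon$ as independent. Write $X^{\rm sym}$ as $\dot z=\mathcal{Z}(I,z)$, $\dot I=\mathcal{I}(I,z)$. Then $\mathcal{I}(0,z)=0$ and $\mathcal{Z}_z+\mathcal{I}_I=0$. So $\int_0^I\mathcal{Z}\,dI=IE_h$ is a first integral, where $E_h=E+O(h)$. It vanishes at both equilibria, which lie on the axis. Hence for $\epsilon=0$ both discs lie in $\{E_h=0\}$, and $\Psi_X=0$. By smooth dependence on parameters,
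\[
\Psi_X=\epsilon\big(\Psi_1+O(h+\epsilon)\big)\qquad\text{in }C^1,
\]
where $\Psi_1$ is the derivative with respect to $\epsilon$ at $h=\epsilon=0$.

For $h=0$, the function $H=IE$ vanishes at the equilibria and satisfies $\dot H=\epsilon\,VH$. On $S$ we have $VH=I\re(e^{i\vartheta}\bar w^m)$ and $\partial H/\partial|w|=|w|^3$. Integrating along the orbits in the two discs gives
\[
|w|^3\,\Psi_1=M:=\int_{-\infty}^{\infty}I\re(e^{i\vartheta}\bar w^m)\,ds,
\]
where the integral is taken along the orbit of $Y_0+\Omega\partial_\theta$ through the given point of $S$. These orbits are
\[
z=\tanh s,\qquad w=\frac{\sqrt2}{\cosh s}\exp i\big(\theta_0+\Omega s+A\log\cosh s\big).
\]
With $\nu=m+2+imA$ we obtain $M=2^{1+m/2}\re\big(e^{i(\vartheta-m\theta_0)}M_0\big)$, where Euler's beta integral gives
\[
M_0=\int_{-\infty}^\infty\frac{e^{-im\Omega s}}{\cosh^\nu s}\,ds
=\frac{2^{\nu-1}}{\Gamma(\nu)}\,\Gamma\Big(\frac{\nu+im\Omega}2\Big)\Gamma\Big(\frac{\nu-im\Omega}2\Big).
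\]
The gamma function has no zeros, so $M_0\ne0$. Therefore $\Psi_1$ vanishes exactly on $2m$ orbits, spaced by the angle $\pi/m$, and $\partial_\theta\Psi_1\ne0$ on them.

We return to the map. Choose a multiple $n$ of $m$ with $1\le nh\le2$. The field $X$ commutes with $R_{\omega_0}$, so $G^n=\phi_X^{nh}+O(h^{m-2})$ near $S$. By Section \ref{sec:stab},
\[
\Psi/\epsilon=\Psi_1+O(h+\epsilon)+O(h/|C|)\qquad\text{in }C^1 .
\]
For $m\ge4$ the error is $O(h)$. For $m=3$ we have $\epsilon=|C|$, which by \eqref{eq:C3} vanishes only at $a=b=c=\frac13$. In that case we take $|C|$ small first and then $h$.

In both cases the zero set of $\Psi$ in $|z|\le\frac14$ consists of $2m$ graphs $\Sigma_0,\dots,\Sigma_{2m-1}$ over the $z$ axis, in cyclic order. On them $\partial_\theta\Psi\ne0$, which is transversality. The map $G$ preserves the zero set, increases $z$, and is close to $R_{\omega_0}$. So it sends $\Sigma_j$ into $\Sigma_{j+2l}$, with indices modulo $2m$, as long as the image stays in the slab. Since $l$ and $m$ are coprime, this permutation has two cycles of length $m$. Thus $Z$ consists of two disjoint circles of order $m$.
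\end{proof}

\subsection{Heteroclinic loops}
The order of the arcs cannot change from one tongue to another without a loop appearing in between.

\begin{corollary}
Let $Q$ be positive definite, with $c_{m,l}\ne0$ for all $m\ge4$ and all $l$. (For each value of $a-c$ this excludes only countably many $b$.) Then every point $(t,0)$ with $-1<t<3$ is a limit of parameters $(t,\delta)$ at which the primary heteroclinic set contains a loop.
\end{corollary}

\begin{proof}
Take any compact interval in $(-1,3)\setminus\{0\}$ whose endpoints are resonances with different denominators. Fix $\delta$ so small that Theorem \ref{thm:fold} applies on the interval and Theorem \ref{thm:arcs} at its endpoints. Suppose that no $t$ in the interval has a primary loop.

Then $Z$ is always a finite graph, and $\Psi$ takes both signs. Every component of $\mathcal{T}\setminus Z$ contains a simple closed curve of nonzero order. Otherwise it would lift to a relatively compact region of $W^u(p_1)\setminus\{p_1\}$, whose boundary would contain a loop. Disjoint essential simple closed curves on a torus are homologous up to sign. Comparing curves in $\{\Psi>0\}$ with curves in $\{\Psi<0\}$, we see that all essential simple closed curves in $\mathcal{T}\setminus Z$ have one and the same order.

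Such curves persist under small changes of $t$, so this order is constant on the interval. At each endpoint it equals the denominator of the resonance, which is a contradiction.
\end{proof}

We do not claim that these loops are transverse. Transverse loops are found in the next section.

\section{Heteroclinic sets far from the fold}\label{sec:far}

Let $t=\gamma\delta$ with $\gamma>|\beta|$, and put $\epsilon=1/\delta$. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:AI}
g(x_n,x_{n-1})=\epsilon(x_{n+1}-x_{n-2}),\qquad g(x,y)=\gamma(x-y)+Q(x,y)-1 .
\end{equation}
At $(\pm1,\pm1)$ we have $g_x+g_y=\pm2$ and $g_x-g_y=2(\gamma\pm\beta)>0$. Hence
\begin{equation}\label{eq:slopes}
g_x>|g_y|\ \text{ at }(1,1),\qquad -g_y>|g_x|\ \text{ at }(-1,-1).
\end{equation}
We continue solutions from $\epsilon=0$, as in \cite{HM22,HM23}, but we do so for curves of solutions.

\begin{lemma}\label{lem:cont}
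Let $\Lambda\subset\mathbb{R}^{N+1}$ be a point, or a simple closed curve, of solutions $(x_0,\dots,x_N)$ of the system $g(x_n,x_{n-1})=0$, $1\le n\le N$. Assume that the system has rank $N$ on $\Lambda$. Assume also that each point of $\Lambda$ extends to a solution for all $n\in\mathbb{Z}$, with $x_n\to\pm1$ as $n\to\pm\infty$ and
\[
g_x(x_n,x_{n-1})>0\ \text{ for }n>N,\qquad g_y(x_n,x_{n-1})<0\ \text{ for }n\le0 .
\]
Then for small $\epsilon>0$ the set $W^u(p_1)\cap W^s(p_2)$ contains a curve of transverse intersections. If $\Lambda$ is a closed curve, it contains a transverse loop.
\end{lemma}

\begin{proof}
Regard the tails $(x_n-1)_{n>N}$ and $(x_n+1)_{n<0}$ as elements of the Banach space $c_0$ of sequences tending to zero. At $\epsilon=0$, the derivative of the equations with $n>N$ with respect to the forward tail is $(v_n)\mapsto(g_xv_n+g_yv_{n-1})$, with $v_N=0$. It is invertible on $c_0$, since $g_x\ne0$ and, by \eqref{eq:slopes}, $|g_y/g_x|$ tends to a limit smaller than one. The same holds for the equations with $n\le0$ and the backward tail.

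The implicit function theorem expresses both tails as smooth functions of $(x_0,\dots,x_N,\epsilon)$. The local solutions agree along $\Lambda$, because the sign conditions determine the extensions uniquely. There remain $N$ equations in $N+1$ unknowns, $C^1$ close to the original system. Near $\Lambda$ they have rank $N$, and their zero set is an arc or a simple closed curve, respectively.

Each zero is a heteroclinic orbit. Along it, the solutions of the variational equation that tend to zero in both directions form a line. This line is the intersection of the two tangent planes, so the planes are transverse.
\end{proof}

\begin{theorem}\label{thm:far}
Let $Q$ be positive definite and $\gamma>|a-c|$. If $t=\gamma\delta$ and $\delta$ is large enough (locally uniformly in $\gamma$), then $W^u(p_1)\cap W^s(p_2)$ contains a curve of transverse intersections.

If $a=c=\frac12$, $b=0$, $\alpha=-12\tau^2$ and $\tau>0$ is large enough, then it contains a transverse loop.
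\end{theorem}

\begin{proof}
Let $\mathcal{E}=\{g\le0\}$, a filled ellipse, and consider the cap $\mathcal{C}=\mathcal{E}\cap\{x>y\}$. In the variables of \eqref{eq:Q},
\[
g=\sigma^2-1+d(\gamma+\beta\sigma)+\kappa d^2 .
\]
The cap is connected, borders the segment $\{d=0,\ |\sigma|<1\}$, and misses the lines $\sigma=\pm1$. So $|\sigma|<1$ on it, and
\begin{equation}\label{eq:reflect}
g(y,x)=g(x,y)-2d(\gamma+\beta\sigma)<0\qquad\text{for }(x,y)\in\mathcal{C}.
\end{equation}

Let $r(y)$ be the largest $x$ with $(x,y)\in\mathcal{E}$. This function is concave, and $g_x(r(y),y)>0$ in the interior of its domain. By \eqref{eq:slopes} we have $r(1)=1$. Since $y<1$ on the cap, $r(y)<y$ for $y>1$. By \eqref{eq:reflect}, $r$ has no orbit of period two.

Let $(x_1,x_0)$ be the point of $\mathcal{C}$ at which $x-y$ is largest. There $g_x=-g_y>0$, so $x_1=r(x_0)>x_0$. By concavity $r(y)>y$ on $[x_0,1)$. Let $x_*=r(y_*)\ge1$ be the maximum of $r$ on $[x_0,1]$. We claim that $[x_0,x_*]$ lies in the interior of the domain of $r$ and is mapped into itself. This is clear if $x_*=1$. Otherwise $(x_*,y_*)\in\mathcal{C}$, so $(y_*,x_*)$ is an interior point of $\mathcal{E}$ by \eqref{eq:reflect}. Then $x_*$ is interior to the domain and $r(x_*)>y_*\ge x_0$, and the claim follows from concavity.

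By Coppel's theorem \cite{Cop}, every orbit of a continuous self-map of a compact interval without orbits of period two converges to a fixed point. Hence $x_n=r^n(x_0)\to1$. The substitution $x_n\mapsto-x_{1-n}$ exchanges $a$ and $c$, so the same argument gives the backward extension. Lemma \ref{lem:cont} with $N=1$ proves the first statement.

In the second statement $\gamma=1/7$. After multiplying all $x_n$ by $7$, the fixed points are $\pm7$ and the equation at $\epsilon=0$ is
\[
(x_n+1)^2+(x_{n-1}-1)^2=100 .
\]
Take $N=3$, and let $\Lambda$ be the set of solutions with $x_1>1$ and $x_2<-1$. The first and third equations force $x_1\le9$ and $x_2\ge-9$. By the second equation, $(x_1,x_2)$ ranges over a circular arc from $(9,-7)$ to $(7,-9)$. Over this arc
\[
x_0=1\pm\sqrt{100-(x_1+1)^2}\in[-5,7],\qquad x_3=-1\pm\sqrt{100-(x_2-1)^2}\in[-7,5].
\]
The two choices of $x_0$ merge at one end of the arc, and the two choices of $x_3$ merge at the other. So $\Lambda$ is a simple closed curve.

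The rows of the Jacobian are proportional to
\[
(x_0-1,\,x_1+1,\,0,\,0),\qquad(0,\,x_1-1,\,x_2+1,\,0),\qquad(0,\,0,\,x_2-1,\,x_3+1).
\]
They are independent unless $x_0=1$ and $x_3=-1$, and these equalities hold at different ends of the arc. Finally, $r(y)=-1+\sqrt{100-(y-1)^2}$ maps $[-7,9]$ into $[5,9]$, so $r^n(x_3)\to7$ by Coppel's theorem. The backward extension from $x_0$ is symmetric, and Lemma \ref{lem:cont} applies.
\end{proof}

\section{Saddle-foci with disjoint manifolds}\label{sec:empty}

We now consider the tongue at $t=0$ that Theorem \ref{thm:fold} leaves out. To exclude all heteroclinic orbits, and not just the primary ones, we need a global bound.

\begin{lemma}\label{lem:bound}
Let $Q$ be positive definite. There is $M_1$ such that, for small $\delta$ and $|t|\le\delta$, every bounded orbit of $F$ lies in the set $\{|\xi|\le M_1,\ |z|\le1+M_1\sqrt\delta\}$.
\end{lemma}

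\begin{proof}
Let $(x_n)$ be a bounded solution of \eqref{eq:rec}, and put $M=\max(1,\sup|x_n|)$. The sequences $y_n^\pm=x_n\mp1$ satisfy
\[
y^\pm_{n+1}-t_\pm y^\pm_n-s_\pm y^\pm_{n-1}-y^\pm_{n-2}=\delta Q^\pm_n,\qquad Q_n^\pm=Q(y^\pm_n,y^\pm_{n-1})\ge0 .
\]
The roots $\lambda_\pm$ of Section \ref{sec:coords} equal $1\pm2h+O(h^2)$. Define
\[
\ell_n^\pm=y_n^\pm+(\lambda_\pm-t_\pm)y^\pm_{n-1}+\lambda_\pm^{-1}y^\pm_{n-2}=(3-t)(z_n\mp1)+O(\delta M).
\]
Since $P_\pm(\lambda_\pm)=0$, we have $\ell^\pm_{n+1}=\lambda_\pm\ell_n^\pm+\delta Q_n^\pm$. These sequences are bounded, so
\begin{equation}\label{eq:ell}
-\ell_n^+=\delta\sum_{j\ge0}\lambda_+^{-j-1}Q^+_{n+j}\ge0,\qquad
\ell_n^-=\delta\sum_{j\ge0}\lambda_-^{j}Q^-_{n-1-j}\ge0 .
\end{equation}
In particular $-\ell_n^+\le\ell_n^--\ell_n^+=2(3-t)+O(\delta M)$.

As $Q$ is positive definite, the first term of the first series gives $\delta(M-1)^2=O(1+\delta M)$. So $M=O(\delta^{-1/2})$. It follows that $-\ell_n^+\le7$, and the signs in \eqref{eq:ell} give $|z_n|\le1+O(\sqrt\delta)$.

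It remains to bound $M$ uniformly. Suppose that $M\ge16$, and choose $n$ with $|x_n|>M/2$. By \eqref{eq:rec}, $|x_{k+3}-x_k|\le K\delta M^2$ for all $k$, with a constant $K$. Hence $|y^+_{n+3j}|\ge M/8$ for $0\le j\le1/(4K\delta M)$. For these $j$ the weights $\lambda_+^{-3j-1}$ are bounded below by a positive constant. So \eqref{eq:ell} gives
\[
7\ge-\ell^+_n\ge K'\,\delta\cdot\frac1{\delta M}\cdot M^2=K'M
\]
with a constant $K'>0$.
\end{proof}

\begin{theorem}\label{thm:empty}
Let $Q$ be positive definite, and suppose that
\begin{equation}\label{eq:cond}
2187\left(\frac{(1-3b)^2+3(a-c)^2}{4(2-3b)}\right)^2>64\,\big(16+27(a-c)^2\big)^{3/2}.
\end{equation}
There is $\epsilon_0>0$ such that, for $0<\delta<\epsilon_0$ and $|t|\le\epsilon_0\delta$, the fixed points are saddle-foci with $\dim W^u(p_1)=\dim W^s(p_2)=2$, and
\[
W^u(p_1)\cap W^s(p_2)=\emptyset .
\]
\end{theorem}

\begin{proof}
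The parameters lie in the bubble range, and each fixed point has eigenvalues close to $e^{\pm2\pi i/3}$. Write $\omega=2\pi/3+h\Omega$, so that $\Omega=O(|t|/\delta)$. Composing \eqref{eq:F} three times cancels the first and second harmonics. On the ball of radius $M_1$ we obtain $F^3=\id+3hX+O(h^2)$, where
\[
X:\qquad\dot w=\big((-1+iA)z+i\Omega\big)w+C\bar w^2,\qquad\dot z=z^2+I-1,
\]
and $A,C$ are given by \eqref{eq:C3}. After a rotation of $w$ we may assume $C>0$. With $N=\sqrt{16+9A^2}$, condition \eqref{eq:cond} says that $2187\,C^4>64N^3$. Define
\[
\mathcal{L}=z-k\re w^3,\qquad k=\Big(\frac{9C}{4N}\Big)^3 .
\]
The condition becomes $3kC>1$.

Let first $\Omega=0$. Then $\frac{d}{ds}w^3=3(-1+iA)zw^3+3CI^2$. Consider a point with $\mathcal{L}=0$ and $|z|\le1$. There $z^2=kz\re w^3$, so
\[
X\mathcal{L}=kz\big(4\re w^3+3A\im w^3\big)-3kCI^2+I-1 .
\]
The bracket is at most $NI^{3/2}$ in absolute value. Also $|z|\le|z|^{1/3}\le k^{1/3}I^{1/2}$. Hence
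\[
X\mathcal{L}\le k\big(k^{1/3}N-3C\big)I^2+I-1=-\tfrac34kCI^2+I-1<0,
\]
because the last quadratic has discriminant $1-3kC<0$.

By compactness there is $\epsilon_1>0$ such that $X\mathcal{L}\le-\epsilon_1$ whenever
\[
|\xi|\le M_1,\qquad|z|\le1+\epsilon_1,\qquad|\mathcal{L}|\le\epsilon_1,\qquad|\Omega|\le\epsilon_1 .
\]
Take $\epsilon_0$ small, and let $\xi$ be a point of a bounded orbit with $\mathcal{L}(\xi)\le0$. By Lemma \ref{lem:bound}, $|\xi|\le M_1$ and $|z|\le1+\epsilon_1$. If $\mathcal{L}(\xi)\ge-\epsilon_1$, then $\mathcal{L}(F^3\xi)\le-3h\epsilon_1+O(h^2)<0$. Otherwise $\mathcal{L}(F^3\xi)\le-\epsilon_1+O(h)<0$.

So a bounded orbit of $F^3$ that enters $\{\mathcal{L}\le0\}$ stays there. Since $\mathcal{L}(p_1)=-1$ and $\mathcal{L}(p_2)=1$, no orbit goes from $p_1$ to $p_2$.
\end{proof}

\begin{remark}
For $a=c=\frac32$ and $b=-2$, condition \eqref{eq:cond} reads $2187\,(49/32)^2>4096$, which is true. With $\tau=0$ this is the example in the introduction, and it is reversible because $a=c$ \cite{LM98}. The constants are locally uniform in $Q$, so the intersection is empty on an open set of parameters $(a,b,\alpha,\tau)$.

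The condition also holds for every positive definite $Q$ with $b\le-500$. Indeed, in that case $C^2\ge3|b|/4$ and $N^2<16+27(1-2b)\le55|b|$.
\end{remark}

\begin{remark}
What happens in the $1{:}3$ tongue depends on $Q$. If $(a,b,c)$ is close to $(\frac13,\frac13,\frac13)$, then $C$ is small, and Lemma \ref{lem:nf} allows us to apply Theorem \ref{thm:flux} in a tongue $|t|\le L\delta$ of any prescribed width. Together with Theorem \ref{thm:fold}, this gives a loop or an arc for all $(t,\delta)$ near $(0,0)$ with $\delta>0$. We have not determined the boundary between this behavior and that of Theorem \ref{thm:empty}.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:nf}]
The construction is the usual normal form procedure (compare \cite{DM09}), in which we keep track of degrees. Write $R=R_{\omega_0}$. Call a family of maps $G_h$ \emph{graded} if $hG_h(\Xi/h)$ extends analytically to a neighborhood of $(\Xi,h)=(0,0)$ and vanishes at that point. The coefficient of $h^j$ in such a family is a polynomial in $\xi$ of degree at most $j+1$. The property is preserved by composition and inversion of the families considered here. It holds for $F=R\circ R_{h\Omega}\circ(\id+hY)$. It also holds for the time one map of any finite sum $\sum_jh^{j+1}U_j$ with $\deg U_j\le j+2$.

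We argue by induction on $j\ge0$. Suppose that a graded, volume preserving conjugacy has brought $F$ to the form
\[
G=R\circ\phi_X^h+O(h^{j+1}),\qquad X=\sum_{i<j}h^iX_i,
\]
where each $X_i$ is divergence free, has degree at most $i+2$, and commutes with $R$. Then
\[
(R\circ\phi_X^h)^{-1}\circ G=\id+h^{j+1}V+O(h^{j+2}),
\]
where $V$ is divergence free and has degree at most $j+2$. Let $X_j$ be the average of $V$ over the finite group generated by $R$. Then $V-X_j=R^{-1}UR-U$ for a divergence free $U$ of degree at most $j+2$. Conjugation by the time one map of $h^{j+1}U$ gives $R\circ\phi^h_{X+h^jX_j}+O(h^{j+2})$. We stop after the step $j=m-3$.

The field $X_0$ is the average of $Y+\Omega\partial_\theta$. It equals $Y_0+\Omega\partial_\theta$ for $m\ge4$, and contains in addition $Y_3+Y_{-3}$ for $m=3$. Among monomial fields of degree at most $m-1$ that commute with $R$, the only ones that are not axisymmetric are $\bar w^{m-1}\partial_w$ and its conjugate. They can occur only in $X_{m-3}$, and they are divergence free. This gives the stated form of $X$.

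It remains to show that $C=0$ implies $c_{m,l}=0$. Pass to the variable $\Xi=h\xi$ and set $h=0$, marking the resulting objects with a hat. We obtain
\[
\hat T^{-1}\circ\hat F\circ\hat T=R\circ\phi^1_{\hat X}+O(|\Xi|^m),
\]
where $\hat X$ is the sum of the parts of degree $j+2$ of the fields $X_j$. In linear coordinates, $\hat F$ is the recurrence
\[
u_{n+1}-u_{n-2}=t_0(u_n-u_{n-1})+Q(u_n,u_{n-1}).
\]

Complexify, treating $w,\bar w,z$ as independent. Axisymmetric monomial fields of degree at least two vanish on the line $\{w=z=0\}$. So if $C=0$, then $\hat X$ vanishes on this line, and $R$ acts on it as multiplication by $\rho$. Its image under $\hat T$ yields a power series $\varphi(v)$, with $\varphi(0)=0$ and $\varphi'(0)\ne0$, such that $u_n=\varphi(\rho^nv)$ solves the recurrence up to $O(v^m)$.

Write $\varphi(v)-\varphi(v/\rho)=\sum_kb_kv^k$, and rescale $v$ so that $b_1=1$. Then
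\[
\tfrac12\big(\varphi(v)+\varphi(v/\rho)\big)=\sum_{k<m}e_kb_kv^k+O(v^m).
\]
With $d_n=u_n-u_{n-1}$, the recurrence reads
\[
d_{n+1}-(\rho+\rho^{-1})d_n+d_{n-1}=Q(u_n,u_{n-1}).
\]
Using \eqref{eq:Q} and comparing coefficients of $v^k$, we obtain \eqref{eq:bk} for $2\le k\le m-1$. For $k=m-1$ its left hand side is zero, so $c_{m,l}=0$.
\end{proof}

\end{document}
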